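# The optimal necessary condition for vector-valued inequalities for dilates of a kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ and Seeger proved that an $L^p(\ell^q)$ inequality, $q\le p$, for a sequence of dilates of a band-limited kernel $K$ forces $K\in L^q$. We prove that it forces convolution with $K$ to be bounded on $L^q$, with the same constant, for all $0<p,q<\infty$. Together with $L^p$ boundedness, this is the best lower semicontinuous bound that does not depend on the sequence. We obtain necessary and sufficient conditions for several classes of kernels, and show that the converse fails without a regularity assumption. We also close the $\log\log$ gap left by Christ and Seeger in the characterization of Triebel–Lizorkin spaces by differences.

## 1. Introduction

Let $\mathcal E(r)$ be the space of tempered distributions on $\mathbb R^d$ with Fourier transform supported in $\{|\xi|\le r\}$, where $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. Put $\mathcal S(r)=\mathcal S\cap\mathcal E(r)$ and $K_r=r^dK(r\,\cdot)$.

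Throughout, $0<p,q<\infty$, $K\in\mathcal E(1)$, and $\mathbf r=(r_k)_{k\ge1}$ is an infinite sequence of positive numbers. We call $\mathbf r$ *lacunary* if $\inf_k r_{k+1}/r_k>1$. Let $A_{p,q}(K,\mathbf r)\in[0,\infty]$ be the least constant in

$$\Big\|\Big(\sum_k|K_{r_k}*f_k|^q\Big)^{1/q}\Big\|_p\le A\,\Big\|\Big(\sum_k|f_k|^q\Big)^{1/q}\Big\|_p \tag{1}$$

for finite families $f_k\in\mathcal S(2r_k)$. By density, (1) then extends to $f_k\in\mathcal E(2r_k)$ with $\{f_k\}\in L^p(\ell^q)$. Define

$$\|K\|_{(s)}=\sup_{0\ne g\in\mathcal S(2)}\frac{\|K*g\|_s}{\|g\|_s},\qquad B_{p,q}(K)=\max\{\|K\|_{(p)},\|K\|_{(q)}\}.$$

Fix $\eta_0\in\mathcal S(2)$ with $\widehat{\eta_0}=1$ on the unit ball. Since $K=K*\eta_0$, we have $\|K\|_s\lesssim\|K\|_{(s)}$. For $s\ge1$ the same identity shows that $\|K\|_{(s)}$ is comparable to the $L^s$ Fourier multiplier norm $\|\widehat K\|_{M_s}$. For $s\le1$ it is comparable to $\|K\|_s$ (see §3).

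### Previous results

Christ and Seeger [CS, Theorem 1.1] proved that, for $q\le p$ and every $\mathbf r$,

$$\|K\|_q\le C(p,q,d)\,A_{p,q}(K,\mathbf r). \tag{2}$$

Apart from the trivial bound $\|K\|_{(p)}\le A_{p,q}$ and consequences of duality, this is to my knowledge the strongest necessary condition known for general sequences. Park [P2] uses it to prove the sharpness of his multiplier theorem.

For $r_k=2^k$, sufficient conditions in terms of weighted kernel norms or Sobolev norms are due to Seeger [Se] and Park [P1, P2], among others. A constant sequence gives a single convolution operator on a mixed-norm space, the classical setting of Herz and Rivière [HR]. No novelty is claimed for that special case of (3) below.

### New results

**Theorem 1.** *For all $0<p,q<\infty$, all $K\in\mathcal E(1)$ and every sequence $\mathbf r$,*

$$B_{p,q}(K)\le A_{p,q}(K,\mathbf r). \tag{3}$$

*Moreover, suppose $\|K\|_{(q)}=\infty$ and $\mathbf r$ is unbounded. Then there are $f_k\in\mathcal S(2r_k)$ such that $\{f_k\}\in L^p(\ell^q)$ for every $0<p<\infty$, while $\sum_k|K_{r_k}*f_k|^q=\infty$ almost everywhere.*

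For $q>1$ this replaces the size condition $K\in L^q$ by $\widehat K\in M_q$. For example, let $\widehat K$ be the indicator of the unit ball, with $d\ge2$, $p=2$ and $\frac{2d}{d+1}<q<2$. Then $\|K\|_q$ and $\|K\|_{(p)}$ are finite, so (2) gives no obstruction. Theorem 1 and Fefferman's theorem [F] that $\widehat K\notin M_q$ show that (1) fails for every sequence.

The next theorem shows that (3) is optimal for every pair $(p,q)$.

**Theorem 2.** *Assume one of the following:*

- *(a) $\min(p,q)\le1$;*
- *(b) $K\in L^1$;*
- *(c) $p,q>1$, $|\frac1p-\frac12|<|\frac1q-\frac12|$, and $\widehat K$ is continuous.*

*Then every unbounded sequence has a lacunary subsequence $\mathbf r$ with*
$$B_{p,q}(K)\le A_{p,q}(K,\mathbf r)\le C(p,q,d)\,B_{p,q}(K).$$

*Consequently, let $p,q$ be arbitrary, and let $\Phi:\mathcal E(1)\to[0,\infty]$ be sequentially lower semicontinuous for convergence in $\mathcal S'$. If $\Phi(K)\le A_{p,q}(K,\mathbf r)$ for all $K$ and all lacunary $\mathbf r$, then $\Phi\le C(p,q,d)B_{p,q}$ on all of $\mathcal E(1)$.*

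Both $\|K\|_q$ and $B_{p,q}(K)$ are lower semicontinuous in this sense, by Fatou's lemma.

For prescribed sequences we obtain the following characterizations.

**Theorem 3.** *Let $\mathbf r$ be lacunary.*

- *(i) If $p,q\ge1$, $|\frac1p-\frac12|<|\frac1q-\frac12|$ and $\widehat K$ is Hölder continuous, then (1) holds if and only if $\widehat K\in M_q$.*
- *(ii) Let $d\ge2$, $1<q<\frac{2d}{d+1}$ and $q\le p<q'$. If $K$ is radial and $\widehat K$ is supported in $\{\frac12\le|\xi|\le1\}$, then $A_{p,q}(K,\mathbf r)\approx\|\widehat K\|_{M_q}$.*
- *(iii) Let $d\ge2$, $q\le1$ and $q\le p$. If $K$ is radial, then $A_{p,q}(K,\mathbf r)\approx\|K\|_q$.*

In (ii), if $d\ge4$ and $q<\frac{2(d-1)}{d+1}$, then $\|\widehat K\|_{M_q}\approx\|K\|_q$ by the theorem of Heo, Nazarov and Seeger [HNS].

Continuity cannot be dropped from Theorem 2(c).

**Theorem 4.** *Let $p,q>1$, $p\ne q$ and $|\frac1p-\frac12|\le|\frac1q-\frac12|$. There is $K\in\mathcal E(1)$ with $\widehat K\in M_p\cap M_q$ such that $A_{p,q}(K,\mathbf r)=\infty$ for every sequence $\mathbf r$.*

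Finally, let $\Delta_h^m$ be the $m$-th difference operator and $F^\sigma_{p,q}$ the Triebel–Lizorkin space. For an integer $m>d/q$, put

$$\mathfrak Df(x)=\Big(\int_0^1\sup_{|h|\le t}|\Delta_h^mf(x)|^q\,\frac{dt}{t^{1+d}}\Big)^{1/q},$$
$$\mathcal A(r)=\sup\big\{\|\mathfrak Df\|_p:\ f\in\mathcal E(r),\ \|f\|_{F^{d/q}_{p,q}}\le1\big\}.$$

For $1<q<p$ and $r\ge100$, [CS, Theorem 1.3] gives
$$(\log\log r)^{1/q}\lesssim\mathcal A(r)\lesssim\log\log r .$$

**Theorem 5.** *If $1<q<p<\infty$, then $\mathcal A(r)\approx\log\log r$ for $r\ge100$.*

We do not characterize (1) for an arbitrary kernel and a prescribed sequence. For $r_k=2^k$ and $p\ne q$, no general bound $A_{p,q}\lesssim B_{p,q}$ is possible: translating a kernel leaves $B_{p,q}$ unchanged, but can make $A_{p,q}$ arbitrarily large [P3].

## 2. Proof of Theorem 1

As in [CS], we randomize independently at each scale. In place of their random indicator functions, we use randomly translated periodic arrays of an arbitrary test function, with random phases.

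If $\zeta$ is uniform on the unit circle and $w,Z\in\mathbb C$, subharmonicity of $|\cdot|^q$ gives

$$\mathbb E|\zeta w+Z|^q=\mathbb E|w+\bar\zeta Z|^q\ge|w|^q. \tag{4}$$

If $|w|\le H$, we also have

$$\mathbb E\min(|\zeta w+Z|,3H)^q\ge|w|^q. \tag{5}$$

Indeed, for $|Z|\le2H$ this is (4), and for $|Z|>2H$ the minimum is always at least $H$.

**Lemma 6.** *Let $0\ne g\in\mathcal S$, $0<\Lambda<\|K*g\|_q/\|g\|_q$ and $\varepsilon>0$, and let $S\subset(0,\infty)$ be finite. There are $L\in\mathbb N$ and $\rho\ge1$ with the following property. Let $\Omega=\{|x|\le R\}$ and $r_1,\dots,r_L\ge\rho/R$. Then there are $f_1,\dots,f_L$, with $f_k$ a finite linear combination of translates of $g(r_k\,\cdot)$, such that*

$$\int\Big(\sum_k|f_k|^q\Big)^{p/q}\le(1+\varepsilon)|\Omega|\quad\text{for all }p\in S,$$
$$\Big|\Big\{x\in\Omega:\sum_k|K_{r_k}*f_k(x)|^q<\Lambda^q\Big\}\Big|\le\varepsilon|\Omega|.$$

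*Proof.* Let $h=K*g$. For $P\ge1$ put $\Pi=[-P/2,P/2)^d$ and
$$G(y)=\sum_{n\in\mathbb Z^d}|g(y-Pn)|,\qquad a=P^{-d}\int_\Pi G^q,\qquad b=P^{-d}\int_\Pi|h|^q .$$
On $\Pi$ we have $G-|g|=O(P^{-l})$ for every $l$. Hence $b/a\to\|h\|_q^q/\|g\|_q^q$ as $P\to\infty$. Fix $P$ with $b>\Lambda^qa$, and let $H=\sup_\Pi|h|$.

Take independent random variables $z_k$, uniform in $\Pi$, and $\zeta_{k,n}$, uniform on the unit circle. Set

$$f_k(x)=\sum_{n:\ |z_k+Pn|\le r_kR+dP}\zeta_{k,n}\,g(r_kx-z_k-Pn),$$
$$U=\frac1{aL}\sum_{k=1}^L|f_k|^q,\qquad V=\frac1{aL}\sum_{k=1}^L|K_{r_k}*f_k|^q .$$

Let $Y_k(x)$ be the representative in $\Pi$ of $r_kx-z_k$ modulo $P\mathbb Z^d$. For fixed $x$, the $Y_k(x)$ are independent and uniform in $\Pi$. The following three estimates are uniform in $R$ and the $r_k$.

*The input on $\Omega$.* We have $U(x)\le L^{-1}\sum_kG(Y_k(x))^q/a$. The right side is an average of bounded independent variables of mean $1$, whose common law does not depend on $x$. By the law of large numbers and bounded convergence, $\mathbb E(U(x)^{p/q}-1)_+\to0$ as $L\to\infty$, uniformly in $x$.

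*The input off $\Omega$.* If $|x|>R$ and $c=z_k+Pn$ is a centre occurring in $f_k$, then
$$1+r_k(|x|-R)\le(1+dP)(1+|r_kx-c|).$$
The rapid decay of $g$ gives $|f_k(x)|\le C_l(1+\rho(|x|/R-1))^{-l}$ for every $l$. Hence $\int_{\Omega^c}U^{p/q}\le C|\Omega|/\rho$, with $C$ independent of $L$.

*The output on $\Omega$.* Let $x\in\Omega$. The index $n$ with $r_kx-z_k-Pn=Y_k(x)$ occurs in $f_k$. Therefore
$$K_{r_k}*f_k(x)=\zeta_{k,n}h(Y_k(x))+Z,$$
where $n$ depends only on $z_k$, and $Z$ depends only on $z_k$ and the other phases. Condition on these variables and apply (5). It follows that
$$X_k=\min(|K_{r_k}*f_k(x)|,3H)^q$$
has mean at least $b$. The $X_k$ are independent and bounded by $(3H)^q$. Since $b>\Lambda^qa$, Chebyshev's inequality gives $\mathbb P(V(x)<\Lambda^q)\le C/L$.

For large $L$ and $\rho$, the nonnegative random variable
$$\sum_{p\in S}\int(U^{p/q}-1_\Omega)_+\,dx+|\{x\in\Omega:V(x)<\Lambda^q\}|$$
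therefore has expectation less than $\varepsilon|\Omega|$. Choose a realization for which it is less than $\varepsilon|\Omega|$, and divide each $f_k$ by $(aL)^{1/q}$. ∎

*Proof of Theorem 1.* Taking a single nonzero $f_k$ gives $\|K\|_{(p)}\le A_{p,q}$.

Let $g\in\mathcal S(2)$. Apply Lemma 6 with $S=\{p\}$, taking $R$ so large that $Rr_k\ge\rho$ for $k\le L$. This gives
$$(1-\varepsilon)\Lambda^p\le(1+\varepsilon)A_{p,q}(K,\mathbf r)^p.$$
Let $\varepsilon\to0$ and take the supremum over $\Lambda$ and $g$ to obtain (3).

Now suppose that $\|K\|_{(q)}=\infty$ and $\mathbf r$ is unbounded. For $\nu=1,2,\dots$ apply the lemma with $\Omega_\nu=\{|x|\le\nu\}$, $S=\{1/\nu,\nu\}$ and $\varepsilon=2^{-\nu}/(1+|\Omega_\nu|)$. Take $\Lambda_\nu$ so large that
$$\Lambda_\nu^{-1}(4|\Omega_\nu|)^{1/p}\le2^{-\nu}\quad\text{for }1/\nu\le p\le\nu,$$
and choose $g\in\mathcal S(2)$ accordingly. Since $\mathbf r$ is unbounded, we may use pairwise disjoint finite sets $I_\nu$ of indices.

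Divide the functions in the $\nu$-th block by $\Lambda_\nu$, and set the unused $f_k$ equal to zero. Since $t^p\le t^{1/\nu}+t^\nu$ for $t\ge0$ and $1/\nu\le p\le\nu$, the $\nu$-th block has $L^p(\ell^q)$ norm at most $2^{-\nu}$ for these $p$. Thus $\{f_k\}\in L^p(\ell^q)$ for every $p$.

On the other hand, $\sum_{k\in I_\nu}|K_{r_k}*f_k|^q\ge1$ on $\Omega_\nu$ outside a set of measure at most $2^{-\nu}$. The Borel–Cantelli lemma finishes the proof. ∎

Lemma 6 does not use the support of $\widehat K$. So for any tempered distribution $K$, inequality (1) for all Schwartz $f_k$ implies $\|K*g\|_q\le A\|g\|_q$ for all Schwartz $g$.

## 3. An upper bound

Let $\kappa=K|_{\mathbb Z^d}$. For a function $\omega$ on $\mathbb Z^d$, write $|\omega|_s$ for the norm of convolution with $\omega$ on $\ell^s(\mathbb Z^d)$. Thus $|\omega|_s=\|\omega\|_{\ell^s}$ for $s\le1$, and $|\omega|_s=|\omega|_{s'}$ for $s\ge1$.

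Fix $\psi\in C_c^\infty(\{|x|<1\})$ with $0\le\psi\le1$ and $\psi=1$ on $\{|x|\le1/2\}$. Put

$$\kappa^R=\kappa\,\psi(\cdot/R),\qquad\tau_s(R)=|\kappa-\kappa^R|_s,\qquad N(R)=\sup_{t>0}\#\{k:t\le r_k\le Rt\}.$$

We have $|\kappa^R|_s\lesssim|\kappa|_s$ uniformly in $R$. This is obvious for $s\le1$. For $s\ge1$, write $\psi$ as an integral of characters and use the modulation invariance of $|\cdot|_s$.

Set $\delta=|1/p-1/q|$ and $\theta=\min(1,p,q)$.

**Proposition 7.** *Suppose $N(2)<\infty$ and $2\le R_0<R_1<\cdots\to\infty$. Then, with $C=C(p,q,d)$,*

$$A_{p,q}(K,\mathbf r)^\theta\le C\Big(\|K\|_{(q)}^\theta+\big(N(R_0)^\delta\|K\|_{(p)}\big)^\theta+\sum_{j\ge0}\big(N(R_{j+1})^\delta\tau_p(R_j)\big)^\theta\Big).$$

The proof uses sampling as in [FJ] and the sharp function method of [Se], which is also used in [CS, PRS, P3]. The feature we need is that the $L^q$ operator norm enters without loss.

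### Sampling

Let $\ell_k$ be the power of $2$ with $1/(2r_k)<\ell_k\le1/r_k$. Let $Q_{k,n}$ be the half-open dyadic cube of side $\ell_k$ containing $n/r_k$. For fixed $k$ these cubes are disjoint. For a family $u=(u_k)$ of functions on $\mathbb Z^d$, put

$$E_ku_k=\sum_nu_k(n)1_{Q_{k,n}},\qquad\|u\|_{p,q}=\|\{E_ku_k\}\|_{L^p(\ell^q)}.$$

For $F_k\in\mathcal E(2)$ we have, with constants independent of $\mathbf r$,

$$\|\{F_k(r_k\,\cdot)\}\|_{L^p(\ell^q)}\approx\|(F_k|_{\mathbb Z^d})\|_{p,q}. \tag{6}$$

To see this, let $0<t<\theta$ and let $\mathcal M$ be the Hardy–Littlewood maximal operator. Peetre's inequality [Pe] states that
$$\sup_y|f(x+y)|^t(1+r|y|)^{-d}\lesssim\mathcal M(|f|^t)(x)\qquad\text{for }f\in\mathcal E(2r).$$
It gives $|E_kF_k|^t\lesssim\mathcal M(|F_k(r_k\cdot)|^t)$.

Conversely, take $\eta\in\mathcal S(3)$ with $\widehat\eta=1$ on $\{|\xi|\le5/2\}$. The sampling formula $F_k=\sum_nF_k(n)\eta(\cdot-n)$ gives
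$$|F_k(r_kx)|^t\lesssim\sum_n|F_k(n)|^t(1+|r_kx-n|)^{-d-1}\lesssim\mathcal M(|E_kF_k|^t)(x).$$
Now (6) follows from the boundedness of $\mathcal M$ on $L^{p/t}(\ell^{q/t})$ [FS1].

For $F\in\mathcal S(2)$ and $n\in\mathbb Z^d$, the function $K(n-\cdot)F$ lies in $\mathcal S(3)$. Since $3<2\pi$, Poisson summation gives

$$(K*F)|_{\mathbb Z^d}=\kappa*(F|_{\mathbb Z^d}). \tag{7}$$

By (6) and (7), $\|K\|_{(s)}\lesssim|\kappa|_s$. In the other direction, let $u$ be finitely supported and $F=\sum_nu(n)\eta_0(\cdot-n)$. Then $\|F\|_s\lesssim\|u\|_{\ell^s}$ and $(K*F)|_{\mathbb Z^d}=\kappa*u$. Hence

$$\|K\|_{(s)}\approx|\kappa|_s. \tag{8}$$

In particular $\|K\|_{(s)}\approx\|K\|_s$ for $s\le1$.

### The discrete estimate

**Lemma 8.** *Let $\kappa_j$ be supported in $\{|n|\le R_j\}$ for $0\le j\le J$, and let $\beta=\max_i|\kappa_0+\dots+\kappa_i|_q$. If $u$ is finitely supported and $v_k=\sum_j\kappa_j*u_k$, then*

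$$\|v\|_{p,q}^\theta\lesssim\Big(\beta^\theta+\sum_j\big(N(R_j)^\delta|\kappa_j|_p\big)^\theta\Big)\|u\|_{p,q}^\theta .$$

*Proof.* The case $p=q$ is immediate.

*Case $q<p$.* The function $W=\sum_k|E_kv_k|^q$ is bounded and compactly supported. The Fefferman–Stein inequality [FS2] for the dyadic sharp function gives $\|W\|_{p/q}\lesssim\|W^\#\|_{p/q}$. On a dyadic cube $Q$ of side $\ell$, the terms with $\ell_k>\ell$ are constant. So the mean oscillation of $W$ on $Q$ is at most

$$\frac2{|Q|}\int_Q\sum_{k:\ \ell_k\le\ell}|E_kv_k|^q .$$

For each $k$ in this sum, split $\sum_j\kappa_j$ into $\omega_k=\sum_{j:R_j\ell_k\le\ell}\kappa_j$ and the remaining terms.

If $n/r_k\in Q$, then $\omega_k*u_k(n)$ involves only those $n'$ with $|n-n'|/r_k<2\ell$. For these, $Q_{k,n'}\subset7Q$. Since $|\omega_k|_q\le\beta$,
$$\int_Q|E_k(\omega_k*u_k)|^q\le\beta^q\int_{7Q}|E_ku_k|^q .$$

A given $\kappa_j$ is among the remaining terms only if $\ell/R_j<\ell_k\le\ell$. The set $I_j$ of such $k$ has at most $N(2R_j)\le2N(R_j)$ elements. By Hölder's inequality,
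$$\Big(\sum_{k\in I_j}|E_k(\kappa_j*u_k)|^q\Big)^{1/q}\lesssim N(R_j)^\delta H_j,\qquad H_j=\Big(\sum_k|E_k(\kappa_j*u_k)|^p\Big)^{1/p}.$$
Moreover $\|H_j\|_p\le|\kappa_j|_p\|u\|_{p,p}\le|\kappa_j|_p\|u\|_{p,q}$.

The $\theta$-th power of the $L^q(Q;\ell^q)$ norm is subadditive, so
$$(W^\#)^{\theta/q}\lesssim\beta^\theta\Big[\mathcal M\Big(\sum_k|E_ku_k|^q\Big)\Big]^{\theta/q}+\sum_jN(R_j)^{\delta\theta}\big[\mathcal M(H_j^q)\big]^{\theta/q}.$$
Take $L^{p/\theta}$ norms and use the boundedness of $\mathcal M$ on $L^{p/q}$.

*Case $1<p<q$.* We have
$$\|v\|_{p,q}\approx\sup\Big\{\Big|\sum_k\ell_k^d\sum_nv_k(n)w_k(n)\Big|:\ w\text{ finitely supported},\ \|w\|_{p',q'}\le1\Big\}.$$
Indeed, replace a dualizing family in $L^{p'}(\ell^{q'})$ by its averages over the cubes $Q_{k,n}$ and use [FS1]. Now apply the first case to the reflected kernels, with exponents $q'<p'$.

*Case $p\le1$, $p<q$.* Apply the previous case to a single point mass, with exponents $(2,2q/p)$. It shows that translation by $n$, where $|n|\le R_j$, has norm $O(N(R_j)^{p\delta/2})$ for $\|\cdot\|_{2,2q/p}$. Since
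$$\|u\|_{p,q}=\big\||u|^{p/2}\big\|_{2,2q/p}^{2/p},$$
this translation has norm $O(N(R_j)^\delta)$ for $\|\cdot\|_{p,q}$. The claim follows because $\|\cdot\|_{p,q}^p$ is subadditive and $|\kappa_j|_p^p=\sum_n|\kappa_j(n)|^p$. ∎

*Proof of Proposition 7.* Apply Lemma 8 with $\kappa_0=\kappa^{R_0}$ and $\kappa_j=\kappa^{R_j}-\kappa^{R_{j-1}}$ for $j\ge1$. Then
$$\beta\lesssim|\kappa|_q,\qquad|\kappa_0|_p\lesssim|\kappa|_p,\qquad|\kappa_j|_p^\theta\le\tau_p(R_j)^\theta+\tau_p(R_{j-1})^\theta .$$
Fatou's lemma lets us send $J\to\infty$ and pass to rapidly decreasing $u_k$. Conclude with (6), (7) and (8). ∎

## 4. Proofs of Theorems 2 and 3

The Fourier series of $\kappa$ is the $2\pi$-periodization of $\widehat K$. That of $\kappa^R$ is its convolution with an approximate identity at scale $1/R$. Hence $\tau_2(R)\to0$ if $\widehat K$ is continuous, and $\tau_2(R)\lesssim R^{-\alpha}\|\widehat K\|_{C^\alpha}$ for $0<\alpha<1$.

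If $p,q\ge1$ and $|\frac1p-\frac12|<|\frac1q-\frac12|$, duality and the Riesz–Thorin theorem give some $\vartheta\in(0,1]$ with

$$\tau_p(R)\lesssim\tau_2(R)^\vartheta\|K\|_{(q)}^{1-\vartheta},\qquad\|K\|_{(p)}\lesssim\|K\|_{(q)}. \tag{9}$$

*Proof of Theorem 2.* By Theorem 1 we only need the upper bound, and we may assume $0<B:=B_{p,q}(K)<\infty$.

In each case $\tau_p(R)\to0$. In case (a), and in case (b) with $p,q>1$, this holds because $\kappa\in\ell^{\min(1,p)}$. In case (c) it follows from (9).

Choose $2\le R_0<R_1<\cdots\to\infty$ with $\tau_p(R_j)\le2^{-j}B$. Then choose the subsequence so that $r_{k+1}>R_kr_k$ for $k\ge1$. If both $r_k$ and $r_{k+1}$ lie in $[t,R_jt]$, then $k<j$. So $N(R_j)\le j+1$, and Proposition 7 gives $A_{p,q}(K,\mathbf r)\le CB$.

For the last assertion, take $\varphi\in\mathcal S(1)$ with $\varphi(0)=1$. For $0<\varepsilon<1$ let
$$K^{[\varepsilon]}=\big(K\varphi(\varepsilon\,\cdot)\big)_{1/(1+\varepsilon)}\in\mathcal S(1).$$
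These kernels converge to $K$ in $\mathcal S'$. They satisfy $\|K^{[\varepsilon]}\|_{(s)}\lesssim\|K\|_{(s)}$ uniformly in $\varepsilon$, as one sees from $L^s$ norms for $s\le1$ and from $M_s$ norms for $s\ge1$. Case (b) gives $\Phi(K^{[\varepsilon]})\le CB_{p,q}(K)$. Let $\varepsilon\to0$. ∎

*Proof of Theorem 3.* All lower bounds follow from Theorem 1, and the case $p=q$ is trivial.

(i) Take $R_j=2^{j+1}$. Lacunarity gives $N(R_j)\lesssim j+1$. By (9), $\tau_p(R_j)$ decays geometrically when $\widehat K\in M_q$. Apply Proposition 7.

(ii) Let $b(|\xi|)$ be the Fourier transform of normalized surface measure on the unit sphere. It satisfies $|b(t)|+|b'(t)|\lesssim(1+t)^{-(d-1)/2}$. Hence, for $s,t\in[1/4,2]$ and $0<\alpha<1$,
$$|b(s|x|)-b(t|x|)|\lesssim|s-t|^\alpha(1+|x|)^{\alpha-(d-1)/2}.$$
Since $q<2d/(d+1)$, the last factor lies in $L^{q'}$ for small $\alpha$. For radial $K\in L^q$ and $\xi\ne0$ we have $\widehat K(\xi)=\int K(x)b(|\xi||x|)\,dx$. Hölder's inequality and the support assumption give
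$$\|\widehat K\|_{C^\alpha}\lesssim\|K\|_q\lesssim\|K\|_{(q)}.$$
The proof of (i) now yields $A_{p,q}\lesssim\|K\|_{(q)}$.

(iii) Let $w=|K|^q$. Apply Nikol'skii's inequality, $\|F\|_1\lesssim\|F\|_q$ for $F\in\mathcal E(3)$, to the integrand of the convolution and rescale. This gives
$$|K_{r_k}*f_k|^q\lesssim w_{r_k}*|f_k|^q .$$
By duality, $A_{p,q}^q$ is at most a constant times the norm of $h\mapsto\sup_kw_{r_k}*|h|$ on $L^{(p/q)'}$.

The lacunary spherical maximal operator is bounded on $L^s(\mathbb R^d)$ for all $s>1$ and $d\ge2$ [Ca, DR]. Its norm is unchanged when all radii are multiplied by the same number. Since $w$ is radial, polar coordinates and Minkowski's inequality give $A_{p,q}^q\lesssim\|w\|_1=\|K\|_q^q$. ∎

## 5. Proof of Theorem 4

The hypotheses imply that either $q>2$ and $p<q$, or $q<2$ and $p>q$. Let $\mathcal O=\{1/2<|\xi|<1\}$.

**Lemma 9.** *For every $\Lambda$ there are $m\in C_c^\infty(\mathcal O)$ with $\|m\|_{M_q}\le1$, and finitely many Schwartz functions $g_i$ with spectra in $\mathcal O$, such that*
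$$\|\{m(D)g_i\}\|_{L^p(\ell^q)}>\Lambda\|\{g_i\}\|_{L^p(\ell^q)}.$$

*Proof.* We find one convolution operator whose mixed norm strictly exceeds its $L^q$ norm, and then use the tensor power trick. In Steps 1 and 2 assume $q>2$ and $p<q$. The circle $\mathbb T$ carries normalized measure.

*Step 1: an extremizer.* Let $Tf=\widehat f(0)+\widehat f(1)e^{ix}$ on $\mathbb T$. Put $\lambda=\|T\|_{L^q\to L^q}$ and $Jf=|f|^{q-2}f$. As $T$ has finite rank and $L^q$ is reflexive, the norm is attained. Differentiating at an extremizer $f$ gives

$$T(J(Tf))=\lambda^qJf. \tag{10}$$

In particular, $f$ is continuous.

We have $\lambda>1$. Otherwise $1+e^{ix}$ would be an extremizer, and (10) would show that $J(1+e^{ix})$ has the form $a+be^{ix}$. This is impossible, since that function is nonzero and vanishes at $\pi$ to order $q-1>1$.

Fix an extremizer $f$. Both coefficients of $Tf$ are nonzero, since otherwise $\|Tf\|_q\le\|f\|_q$. The operator $T$ commutes with translations and with the isometry $f(x)\mapsto e^{ix}f(-x)$. After multiplying by a scalar, we may therefore assume $Tf=1+te^{ix}$ with $0<t\le1$.

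The function $w=|Tf|^{q-2}$ is a strictly increasing function of $\cos x$. So $s=\widehat w(1)/\widehat w(0)$ lies in $(0,1)$, and
$$T(J(Tf))=\widehat w(0)\big[(1+st)+(s+t)e^{ix}\big].$$
By (10), the probability densities $\mu_0=|f|^q/\|f\|_q^q$ and $\mu_1=|Tf|^q/\|Tf\|_q^q$ are
$$\mu_0=c_0|1+\tilde te^{ix}|^{q'},\qquad\mu_1=c_1|1+te^{ix}|^q,\qquad\tilde t=\frac{s+t}{1+st}.$$
Both are even. We claim that

$$|\widehat{\mu_0}(n)|>|\widehat{\mu_1}(n)|\quad\text{for some }n\ge1. \tag{11}$$

Suppose not. If $t<1$, then $t<\tilde t<1$. As a function of $z=e^{ix}$, $\mu_1$ extends holomorphically to $t<|z|<1/t$. By comparison of Laurent coefficients, so does $\mu_0$. But
$$\mu_0=c_0(1+\tilde tz)^{q'/2}(1+\tilde t/z)^{q'/2}$$
has a branch point at $-\tilde t$, since $0<q'/2<1$. This is a contradiction.

If $t=1$, then $\tilde t=1$. The Fourier coefficients of $|\cos(x/2)|^q$ are $O(|n|^{-1-q})$. Since $q>2$, comparison gives $\mu_0\in C^2$. This is false, because $\mu_0=c|\cos(x/2)|^{q'}$ and $q'<2$. Thus (11) holds.

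*Step 2: a strict gain.* With $n$ as in (11), let
$$F(x,y)=(1+\cos ny)^{1/q}f(x-y),$$
and let $T$ act in the variable $x$. Then
$$\int|F(x,y)|^qdy=\|f\|_q^q\,(1+\widehat{\mu_0}(n)\cos nx),$$
$$\int|TF(x,y)|^qdy=\lambda^q\|f\|_q^q\,(1+\widehat{\mu_1}(n)\cos nx).$$
Since $p<q$, the function $\alpha\mapsto\int(1+\alpha\cos x)^{p/q}dx$ is even and strictly concave on $[-1,1]$. It therefore decreases strictly with $|\alpha|$, and (11) gives
$$\|TF\|_{L^p_x(L^q_y)}>\lambda\|F\|_{L^p_x(L^q_y)}.$$

*Step 3: cyclic groups.* Let $T_M$ be convolution with $1+e^{ix}$ on the subgroup $\mathbb Z_M\subset\mathbb T$, with normalized counting measure. Identifying functions on $\mathbb Z_M$ with step functions gives $\|T_M\|_{\ell^q\to\ell^q}\le\lambda+O(1/M)$. Sample the continuous function $F$ in both variables. Convergence of Riemann sums gives $\gamma>1$ such that, for all large $M$,
$$\|T_M\|_{\ell^p(\ell^q)\to\ell^p(\ell^q)}\ge\gamma\|T_M\|_{\ell^q\to\ell^q}.$$

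Take the tensor product of these operators over $l$ distinct large primes $M$. It is a convolution operator on a cyclic group. Its $\ell^q$ norm is at most the product of the $\ell^q$ norms, by Fubini's theorem. Its mixed norm is at least the product of the mixed norms, by testing on tensor products. So the ratio of the two norms is at least $\gamma^l$, which is arbitrarily large.

Taking adjoints gives the same conclusion when $q<2$ and $p>q$.

*Step 4: transfer to $\mathbb R^d$.* Let $c$ be the kernel of such an operator on a cyclic group $\mathbb Z_M$, now with counting measure. Normalize the operator to have $\ell^q$ norm $1$. Using a triangular window, as in [J], define on $\mathbb Z$
$$\omega(n)=c(n\bmod M)(1-|n|/M)_+ .$$

Consider the $M$ partitions of $\mathbb Z$ into intervals of length $M$. The matrix $\omega(x-y)$ is the average, over these partitions, of the block diagonal matrices with blocks $c(x-y)$. Hence $|\omega|_q\le1$.

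The periodization of $\omega$ is $c$. Testing on long truncations of periodic families shows that the mixed norm of $\omega$ is at least that of $c$. So we can choose $\omega$ and a finite, finitely supported family $(u_i)$ for which
$$\|\{\omega*u_i\}\|_{\ell^p(\ell^q)}\big/\|\{u_i\}\|_{\ell^p(\ell^q)}$$
is as large as we wish.

Fix $\chi\in C_c^\infty(\mathcal O)$ and $0\ne\varphi\in\mathcal S$ with $\chi\widehat\varphi=\widehat\varphi$. Put
$$m(\xi)=\chi(\xi)\sum_n\omega(n)e^{-iRn\xi_1},\qquad g_i=\sum_nu_i(n)\varphi(\cdot-Rne_1).$$
Then $\|m\|_{M_q}\le\|\chi\|_{M_q}$ and $m(D)g_i=\sum_n(\omega*u_i)(n)\varphi(\cdot-Rne_1)$. As $R\to\infty$ the translates separate, and the ratio of the $L^p(\ell^q)$ norms tends to the discrete ratio. Take $R$ large and divide $m$ by $\|\chi\|_{M_q}$. ∎

*Proof of Theorem 4.* For $\nu\ge1$, let $m_\nu$ be given by Lemma 9 with $\Lambda=4^\nu$. Let $b$ be a large power of $2$.

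Apply Proposition 7 with the pair of exponents $(q,2)$, the Schwartz kernel $\mathcal F^{-1}m_\nu$, the sequence $(b^{-k})$, and $R_j=2^jb$. Here $N(R_j)\le j+2$ and $\tau_q(R)\le C_\nu/R$, and both scalar operator norms are at most $1$. So the $L^q(\ell^2)$ constant is at most $C(1+C_\nu/b)$.

Choose $b=b_\nu\ge\max(C_\nu,2^{\nu+3})$. The Littlewood–Paley inequalities show that
$$\sigma_\nu(\xi)=\sum_{j\ge1}m_\nu(b_\nu^j\xi)$$
is bounded in $M_q$, uniformly in $\nu$. With $\xi_\nu=2^{-\nu}e_1$, define
$$\widehat K(\xi)=\sum_{\nu\ge1}2^{-\nu}\sigma_\nu(\xi-\xi_\nu).$$
The summands have disjoint supports in the unit ball, and $\widehat K\in M_q\subset M_p$.

Let $\mathbf r$ be any sequence. Fix $\nu$, write $b=b_\nu$, and let $g_1,\dots,g_L$ be the test functions for $m_\nu$. The sequence $\log_br_k$ has a subsequence converging modulo $1$. So for each $\varepsilon>0$ there are distinct indices $k_1,\dots,k_L$, integers $j_l$, and $c>0$ with
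$$r_{k_l}=c\lambda_lb^{j_l},\qquad|\lambda_l-1|<\varepsilon .$$
By changing $c$ we may assume that every $j_l\ge1$. Put
$$f_{k_l}(x)=e^{ir_{k_l}\xi_\nu\cdot x}g_l(c\lambda_lx).$$
This function has spectrum in $r_{k_l}(\xi_\nu+b^{-j_l}\mathcal O)$. Hence it is admissible in (1), and
$$|K_{r_{k_l}}*f_{k_l}(x)|=2^{-\nu}|(m_\nu(D)g_l)(c\lambda_lx)|.$$
Scale out $c$ and let $\varepsilon\to0$. We obtain $A_{p,q}(K,\mathbf r)\ge2^{-\nu}4^\nu$ for every $\nu$. ∎

## 6. Proof of Theorem 5

The upper bound is the one quoted from [CS]. For the lower bound we use the construction of §2, with a test function that occupies many frequency scales.

Fix $\phi\in\mathcal S$ with spectrum in $\{1/2\le|\xi|\le1\}$ and $\phi(0)=1$. For a large integer $n$, put
$$g(y)=\sum_{i=1}^n\phi(2^iy),\qquad P=2^n,\qquad L=P^{2d},\qquad r_k=P^{2k}\quad(1\le k\le L).$$
All constants below are independent of $n$. We have $g(0)=n$, and $|g(y)|\le C$ for $|y|\ge1/m$. Thus, for large $n$,

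$$|\Delta^m_{-y/m}\,g(y)|\ge n/2\qquad\text{whenever }|y|\ge1. \tag{12}$$

Take $z_k$, $\zeta_{k,\nu}$ and $Y_k(x)$ as in §2, with this value of $P$. Define
$$f_{k,i}(x)=\sum_{\nu\in\mathbb Z^d:\ |z_k+P\nu|\le2r_k}\zeta_{k,\nu}\,\phi\big(2^i(r_kx-z_k-P\nu)\big),\qquad f=\sum_{k=1}^Lr_k^{-d/q}\sum_{i=1}^nf_{k,i}.$$
Then $f\in\mathcal S(P^{2L+1})$.

*The norm of $f$.* The spectra of the $f_{k,i}$ lie in distinct dyadic annuli, of outer radii $2^ir_k$. The definition of $F^{d/q}_{p,q}$ and [FS1] give
$$\|f\|_{F^{d/q}_{p,q}}\lesssim\Big\|\Big(\sum_{k,i}2^{id}|f_{k,i}|^q\Big)^{1/q}\Big\|_p .$$
Every centre $c=z_k+P\nu$ in $f_{k,i}$ satisfies $|r_kx-c|\ge|Y_k(x)|$ and $1+|r_kx-c|\gtrsim1+|x|$. Hence, for every $l$,
$$|f_{k,i}(x)|\le C_l(1+|x|)^{-l}(1+2^i|Y_k(x)|)^{-l}.$$

Fix $x$ and set
$$Z_k=P^{-d}\sum_{i=1}^n2^{id}(1+2^i|Y_k(x)|)^{-d-1},\qquad Z=\sum_{k=1}^LZ_k .$$
The $Z_k$ are independent, with $0\le Z_k\le2$ and $\mathbb EZ_k\le CnP^{-2d}=Cn/L$. Since $e^z\le1+4z$ on $[0,2]$, we get $\mathbb Ee^Z\le e^{C'n}$. Thus $\mathbb P(Z>C'n+t)\le e^{-t}$, and so $\mathbb EZ^{p/q}\lesssim n^{p/q}$. Taking $l$ large and integrating in $x$ gives

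$$\mathbb E\|f\|_{F^{d/q}_{p,q}}^p\lesssim(nP^d)^{p/q}. \tag{13}$$

*The size of $\mathfrak Df$.* Fix $|x|\le1$. Write $Y_k=Y_k(x)$ and $h_k=-Y_k/(mr_k)$. Call $k$ good if $1\le|Y_k|\le P/2$.

For good $k$, the interval $[|Y_k|/r_k,\,2|Y_k|/r_k]$ lies in $[P^{-2k},P^{1-2k}]$. These intervals are therefore disjoint subsets of $(0,1)$. On the $k$-th one we have $t\ge|h_k|$. Consequently
$$\mathfrak Df(x)^q\gtrsim\sum_{k\text{ good}}\Big(\frac{r_k}{|Y_k|}\Big)^d|\Delta^m_{h_k}f(x)|^q .$$

For large $n$, the centre $r_kx-Y_k$ occurs in the definition of the $f_{k,i}$. The coefficient of its phase in $\Delta^m_{h_k}f(x)$ is $r_k^{-d/q}\Delta^m_{-Y_k/m}g(Y_k)$. Condition on all the translations $z_1,\dots,z_L$. By (4) and (12), for good $k$ the conditional expectation of $|\Delta^m_{h_k}f(x)|^q$ is at least $r_k^{-d}(n/2)^q$. Hence
$$\mathbb E\,\mathfrak Df(x)^q\gtrsim n^qLP^{-d}\int_{1\le|y|\le P/2}\frac{dy}{|y|^d}\gtrsim n^{q+1}P^d .$$
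Since $p>q$, Jensen's inequality and integration over $|x|\le1$ give

$$\mathbb E\|\mathfrak Df\|_p^p\gtrsim n^p(nP^d)^{p/q}. \tag{14}$$

By (13) and (14), $\mathcal A(P^{2L+1})\gtrsim n$. Finally, $\log\log P^{2L+1}\approx n$, and $\mathcal A$ is positive and nondecreasing. This proves $\mathcal A(r)\gtrsim\log\log r$ for all $r\ge100$. ∎

## References

[Ca] C. P. Calderón, *Lacunary spherical means*, Illinois J. Math. 23 (1979).

[CS] M. Christ and A. Seeger, *Necessary conditions for vector-valued operator inequalities in harmonic analysis*, Proc. London Math. Soc. 93 (2006); arXiv:math/0504030.

[DR] J. Duoandikoetxea and J. L. Rubio de Francia, *Maximal and singular integral operators via Fourier transform estimates*, Invent. Math. 84 (1986).

[F] C. Fefferman, *The multiplier problem for the ball*, Ann. of Math. 94 (1971).

[FS1] C. Fefferman and E. M. Stein, *Some maximal inequalities*, Amer. J. Math. 93 (1971).

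[FS2] C. Fefferman and E. M. Stein, *$H^p$ spaces of several variables*, Acta Math. 129 (1972).

[FJ] M. Frazier and B. Jawerth, *A discrete transform and decompositions of distribution spaces*, J. Funct. Anal. 93 (1990).

[HNS] Y. Heo, F. Nazarov and A. Seeger, *Radial Fourier multipliers in high dimensions*, Acta Math. 206 (2011).

[HR] C. Herz and N. Rivière, *Estimates for translation-invariant operators on spaces with mixed norms*, Studia Math. 44 (1972), 511–515.

[J] M. Jodeit, *Restrictions and extensions of Fourier multipliers*, Studia Math. 34 (1970).

[P1] B. J. Park, *Fourier multiplier theorems for Triebel–Lizorkin spaces*, arXiv:1712.02015.

[P2] B. J. Park, *Fourier multipliers on a vector-valued function space*, arXiv:1904.12671.

[P3] B. J. Park, *Vector-valued estimates for shifted operators*, arXiv:2401.17785.

[Pe] J. Peetre, *On spaces of Triebel–Lizorkin type*, Ark. Mat. 13 (1975).

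[PRS] M. Pramanik, K. M. Rogers and A. Seeger, *A Calderón–Zygmund estimate with applications to generalized Radon transforms and Fourier integral operators*, Studia Math. 202 (2011).

[Se] A. Seeger, *Remarks on singular convolution operators*, Studia Math. 97 (1990).
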